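\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\FF}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}^1}
\newcommand{\Aa}{{\mathbb A}^1}
\newcommand{\sym}{{\rm sym}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\title{Dense families of curves with many places of a given degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study curves over $\FF_p$ with many points of a fixed degree $e \geq 2$.
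We construct such curves with genus asymptotic to any prescribed large number.
They attain the Drinfeld--Vl\u{a}du\c{t} bound when $e$ is even and the
Bassa--Beelen--Garcia--Stichtenoth bound when $e$ is odd.
The curves are \'etale covers of the affine line, and the proof rests on the fact that
the conductor of these covers at $\infty$ does not depend on their level.
The even case proves a conjecture on dense families which arose from work of
Cascudo, Cramer, Xing and Yang.
As a corollary, for every large $m$, a product in $\FF_{2^m}$ can be computed with
$(35/6+o(1))m$ bilinear multiplications over $\FF_2$.

\smallskip
\noindent
2020 Mathematics Subject Classification: 11G20, 14H30, 11G09, 68Q25
\end{abstract}

\section{Introduction.}

Let $Y$ be a smooth projective geometrically irreducible curve of genus $g_Y$ over a finite
field $\FF_q$ of characteristic $p$, and let $B_r(Y)$ be the number of its places of degree $r$.
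The Drinfeld--Vl\u{a}du\c{t} bound \cite{DV}, applied over $\FF_{q^r}$, shows that
$rB_r(Y) \leq (q^{r/2}-1+o(1))g_Y$ as $g_Y \to \infty$.
Families of curves which attain this bound are known when $q^r$ is a square.
In applications, however, the size of the genus is dictated by the problem, and a family
is useful for all sizes only if its genera are close together.
A family $(Y_i)$ is {\it dense} if its genera $g_i$ increase and $g_{i+1}/g_i \to 1$.
Let $A'_r(q)$ be the supremum of $\liminf B_r(Y_i)/g_i$ over all dense families defined over $\FF_q$.

The difficulty can be seen when $q=2$ and $r=6$.
The Garcia--Stichtenoth tower for $\FF_{64}$ has equations over $\FF_2$.
It is not dense, because $g-1$ at least doubles at each step of a tower.
Shimura curves give dense families which attain the bound over $\FF_{64}$.
They are defined over totally real fields larger than ${\mathbb Q}$, and their reductions need not
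descend to $\FF_2$.

The purpose of this paper is to obtain density and descent at the same time, with no loss in the
number of points. The equality
\begin{equation} \label{Econj}
A'_{2t}(p)=(p^t-1)/2t \qquad (p \mbox{ prime}, \ t \geq 1)
\end{equation}
is what is needed in the work of Cascudo, Cramer, Xing and Yang \cite{CCXY} on multiplication
in finite fields, where the descent was not established.
Rambaud formulated it as Conjecture Y and proved it for $(p,2t)=(3,6)$ \cite{Ram};
see also the survey \cite{Survey}.
The case $t=1$ follows from classical modular curves \cite{STV}.

To state the results, suppose $Q=p^e$ with $e \geq 2$ and define
$$\lambda(Q)=2\left(\frac{1}{p^{\lfloor e/2 \rfloor}-1}+\frac{1}{p^{\lceil e/2 \rceil}-1}\right)^{-1}.$$
This is the lower bound for Ihara's constant $A(Q)$ found by Bassa, Beelen, Garcia and
Stichtenoth \cite{BBGS}. It equals $\sqrt{Q}-1$ when $e$ is even.

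\vspace{.1in}
\noindent {\bf Corollary \ref{Cdense}.}
{\it If $q^r$ is not prime, then $A'_r(q) \geq \lambda(q^r)/r$.
If $q^r$ is a square, then $A'_r(q)=(q^{r/2}-1)/r$.
In particular, (\ref{Econj}) is true for all $p$ and $t$.}

\smallskip

More precisely, Theorem \ref{Tmain} produces curves over $\FF_p$ whose genus agrees with any
large number $x$ up to a relative error $O(\exp(-\kappa\sqrt{\log x}))$.

The main application is to the bilinear complexity $\mu_q(m)$, which is the rank of the
multiplication tensor of $\FF_{q^m}$ over $\FF_q$.
Let $\mu_q^{\sym}(m)$ be the symmetric bilinear complexity, in which the same linear forms are applied
to both factors. Let $M_q=\limsup \mu_q(m)/m$ and $M^{\sym}_q=\limsup \mu^{\sym}_q(m)/m$.

\vspace{.1in}
\noindent {\bf Corollary \ref{Cmult}.}
{\it Suppose $q^r$ is not prime and let $\lambda=\lambda(q^r)$. Then
$$M_q \leq \frac{2\mu_q(r)}{r}\cdot\frac{\lambda}{\lambda-1} \ \mbox{ if } \lambda>1,
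\qquad
M^{\sym}_q \leq \frac{2\mu^{\sym}_q(r)}{r}\cdot\frac{\lambda}{\lambda-2} \ \mbox{ if } \lambda>2.$$}

For instance, $M_2 \leq 35/6$ and $M_3 \leq 36/7$.
These two constants were known as bounds for $\liminf \mu_q(m)/m$ \cite{STV, Ran}.
The corollary shows that they hold asymptotically for every $m$.

The curves we use parametrize level structures on Drinfeld modules of the form
$\tau^n+u\tau^j$. For $n=2$, they are covers of reductions of Drinfeld modular curves, which are well
known to have many points; see for example \cite{Ta}.
For $n>2$, the idea of using these modules is due to \cite{BBGS}.
Gekeler \cite{Ge} constructed the corresponding curves at general level, determined their Galois
groups and ramification, and obtained good towers from them.
Sections \ref{Slocal} and \ref{Scovers} give a direct proof of the version of these facts that we need.
What we add is the choice of levels in Section \ref{Slevels}, which makes the family dense while keeping it
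defined over $\FF_p$, together with the count of points of exact degree $e$.
We also recall an announcement, made in connection with \cite{Ram}, that Bassa and Beelen
can treat (\ref{Econj}) with Drinfeld modular curves of rank two.
We know of no published proof, and we claim no priority for that idea.
To our knowledge, Theorem \ref{Tmain} for odd $e$ and the estimate for the gaps are new.

\bigskip

The main results appear in Section \ref{Sglobal}.
They depend on a description of the wild inertia group above $\infty$, which is given in
Section \ref{Slocal}. This group is an elementary abelian $p$-group with a single upper jump
$\sigma$, independent of the level (Proposition \ref{Pinertia}).
It follows that the cover is geometrically irreducible and that its genus is essentially proportional
to its degree. The problem then becomes one of approximating a real number by these degrees.
Section \ref{Sexample} contains an exact genus formula in rank two and some numerical examples.

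\section{Ramification above infinity.} \label{Slocal}

In this section, we compute the filtration of higher ramification groups of a torsion module
at $u=\infty$. The main result is Proposition \ref{Pinertia}, which is used in
Section \ref{Sglobal} both for the monodromy group and for the genus.

Let $k$ be an algebraic closure of $\FF_p$. Fix $\ell=p^f$ and relatively prime positive integers
$j$ and $h$. Let $n=j+h$, let $Q=\ell^n$, and let
$$\sigma=\frac{Q-1}{(\ell^j-1)(\ell^h-1)}=1+\frac{1}{\ell^j-1}+\frac{1}{\ell^h-1},
\qquad \lambda=\frac{2}{\sigma-1}.$$
Given $e \geq 2$, we take $f=e/2$ and $j=h=1$ if $e$ is even, and we take $f=1$, $j=(e+1)/2$ and
$h=(e-1)/2$ if $e$ is odd. In both cases $Q=p^e$ and $\lambda=\lambda(Q)$.
All implied constants depend only on $Q$.

\subsection{Torsion modules.}

Let $A=\FF_\ell[T]$ and let $\tau(x)=x^\ell$. Let $\rho$ be the $\FF_\ell$-algebra homomorphism from
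$A$ to the ring of $\FF_\ell$-linear polynomials over $\FF_\ell[u]$ for which
$$\rho_T=\tau^n+u\tau^j.$$
Suppose $N \in A$ is monic and $N(0) \neq 0$. Then $\rho_N(x)$ is monic of degree $Q^{\deg N}$ and its
derivative is $N(0)$. Thus its kernel is finite and \'etale over the affine $u$-line.
Let $V_N$ be the $A$-module of roots of $\rho_N$.
If $v \in A$ is monic and irreducible and $v \neq T$, then $V_v$ is a vector space of dimension $n$ over the field
$A/v$, whose order we denote by $|v|$. If $N$ is squarefree, then $V_N=\bigoplus_{v|N}V_v$.

\begin{definition}
A monic non-constant polynomial $N \in \FF_p[T]$ is {\it admissible} if it has no root in $\FF_\ell$
and if the $h$th powers of its $\deg N$ roots are distinct.
\end{definition}

An admissible polynomial is squarefree, and each of its prime factors $v \in A$ satisfies $|v| \geq 4$.
We fix an admissible $N$ for the rest of Section \ref{Slocal}.

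\subsection{Uniformization.}

Let $K=k((1/u))$, with $\val(u)=-1$, and let $C$ be the completion of an algebraic closure of $K$.
Choose $w \in C$ with $w^{\ell^j-1}=1/u$ and let $\epsilon=w^{Q-1}$. Then
$$w^{-1}\rho_T(wx)=x^{\ell^j}+\epsilon x^Q, \qquad \val(\epsilon)=\sigma(\ell^h-1).$$
The next lemma is an explicit case of the Tate uniformization of Drinfeld \cite{Dr}.

\begin{lemma} \label{Lunif}
There is a surjective $\FF_{\ell^h}$-linear entire function $E:C \to C$, with coefficients in $K(w)$,
such that $\rho_T(wE(z))=wE(z^{\ell^j})$. Its kernel is
$$\Lambda=\bigoplus_{i \geq 0}\tau^{ji}(\FF_{\ell^h}\xi),$$
where $\val(\xi)=-\sigma$ and $L=K(w,\xi)$ is a finite tame extension of $K$.
\end{lemma}

\begin{proof}
Write $E(z)=\sum_{i \geq 0} e_iz^{\ell^{hi}}$ with $e_0=1$. The functional equation says that
$e_i-e_i^{\ell^j}=\epsilon e_{i-1}^Q$ for $i \geq 1$.
By Hensel's lemma, there is a unique solution $e_i$ in the maximal ideal of $K(w)$, and
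$\val(e_i)=\val(\epsilon)(Q^i-1)/(Q-1)$.
Since $Q>\ell^h$, the series $E$ is entire. It is not constant and so it is surjective.

The $i$th segment of the Newton polygon of $E$ lies over $[\ell^{h(i-1)},\ell^{hi}]$ and has slope
$\sigma\ell^{j(i-1)}$. Hence $\Lambda$ has exactly $\ell^{hi}$ elements of valuation at least
$-\sigma\ell^{j(i-1)}$. For $i=1$, these form a line $\FF_{\ell^h}\xi$ with $\val(\xi)=-\sigma$.
The functional equation shows that $\tau^j(\Lambda) \subset \Lambda$.
The lines $\tau^{ji}(\FF_{\ell^h}\xi)$ are independent because their non-zero elements have different
valuations. By counting, their sum is $\Lambda$.

The zeros of $E$ are simple, so they are separable over $K(w)$.
The conjugates of $\xi$ over $K(w)$ lie in $\FF_{\ell^h}^*\xi$.
Thus $\xi^{\ell^h-1} \in K(w)$ and $L/K$ is tame.
\end{proof}

Let $P=N(\tau^j)$ and let $W \subset k$ be the kernel of $P$.
Make $C$ into an $A$-module by letting $T$ act as $\tau^j$. Then
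$\Lambda=A \otimes_{\FF_\ell}\FF_{\ell^h}\xi$, and $z \mapsto wE(z)$ induces an isomorphism of $A$-modules
$P^{-1}(\Lambda)/\Lambda \simeq V_N$.
It commutes with the absolute Galois group $G_L$ of $L$.
Since $W \cap \Lambda=0$, there is an exact sequence
$$0 \to W \to V_N \to \Lambda/N\Lambda \to 0.$$
The outer terms are free over $A/N$ of ranks $j$ and $h$, and $G_L$ acts trivially on both.
So $G_L$ acts on $V_N$ through the unipotent group
$$U=\Hom_A(V_N/W,W)=\Hom_{\FF_\ell}(\FF_{\ell^h}\xi,W).$$
To make this explicit, fix a basis $\theta_1,\ldots,\theta_h$ of $\FF_{\ell^h}$ over $\FF_\ell$ and
choose $z_i$ with $P(z_i)=\theta_i\xi$. Then $U \simeq W^h$, and $\gamma \in G_L$ maps to
$(\gamma z_i-z_i)_i$.

\subsection{The wild inertia group.}

We first describe the characters of $W$.
Let $S=\tau^{-j}$, which is an automorphism of $k$, and let $W' \subset k$ be the kernel of $N(S)$.
Note that $|W'|=|W|$.

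\begin{lemma} \label{Ldual}
\begin{description}
\item{i)} For each $c \in W'$, there is a unique additive polynomial $b_c \in k[z]$ with
$b_c^p-b_c=cP$. The map $c \mapsto b_c|_W$ is an isomorphism $W' \to \Hom(W,\FF_p)$.
\item{ii)} If $c_1,\ldots,c_h \in W'$ and $\sum c_i\theta_i=0$, then all the $c_i$ are zero.
\end{description}
\end{lemma}

\begin{proof}
i) Modulo polynomials of the form $b^p-b$ with $b$ additive, $cz^{p^i}$ is congruent to $c^{1/p^i}z$.
Since $N \in \FF_p[T]$, it follows that $cP(z)$ is congruent to $(N(S)c)z=0$.
This gives $b_c$, which is clearly unique and additive in $c$, and which maps $W$ to $\FF_p$.
If $c \neq 0$, then $b_c$ has degree $|W|/p$ and cannot vanish on $W$.
So the map is injective, and both groups have order $|W|$.

ii) Let $R \subset (W')^h$ be the group of all such relations.
It is stable under $S^h$ because $S^h$ fixes each $\theta_i$.
The $h$th powers of the roots of $N$ are distinct, so $T^h$ generates the $\FF_p$-algebra
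$\FF_p[T]/N$. Hence $R$ is stable under $S$.
Thus $\sum_i S^m(c_i)\theta_i=0$ for all $m \geq 0$, or equivalently
$\sum_i c_i\theta_i^{\ell^{jm}}=0$.
Since $\gcd(j,h)=1$, the maps $\tau^{jm}$ for $0 \leq m<h$ are all the automorphisms of
$\FF_{\ell^h}/\FF_\ell$. So the matrix $(\theta_i^{\ell^{jm}})$ is invertible.
\end{proof}

\begin{proposition} \label{Pinertia}
Suppose $N$ is admissible and let $I$ be the image of the absolute Galois group of $K$ in
$\GL(V_N)$. In the upper numbering, $I^t=U$ for $0<t \leq \sigma$ and $I^t=1$ for $t>\sigma$.
Moreover $U=\prod_{v|N}U_v$, where $U_v=\Hom_{A/v}(V_v/W_v,W_v)$ for a subspace $W_v \subset V_v$
of dimension $j$.
\end{proposition}

\begin{proof}
Let $\chi:U \to \FF_p$ be a non-trivial character.
By Lemma \ref{Ldual}(i), it is given by a non-zero tuple $(c_i) \in (W')^h$.
Let $y=\sum b_{c_i}(z_i)$. The character of $G_L$ induced by $\chi$ is $\gamma \mapsto \gamma y-y$, and
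$$y^p-y=\Big(\sum c_i\theta_i\Big)\xi.$$
The constant $\sum c_i\theta_i$ is not zero by Lemma \ref{Ldual}(ii).
So the right hand side has a pole of order $[L:K]\sigma$ in $L$, and this integer is prime to $p$.
Therefore the induced character is non-trivial and its upper jump is $[L:K]\sigma$.

This holds for every $\chi$. It follows that $G_L^t$ maps onto $U$ for $t \leq [L:K]\sigma$ and has
trivial image for larger $t$. Since $L/K$ is tame and totally ramified,
$G_K^t=G_L^{[L:K]t}$ for $t>0$ \cite[IV]{Se}. This proves the first statement.
The second follows by decomposing $W$ and $V_N$ into their $v$-primary parts.
\end{proof}

\section{Dense families of curves.} \label{Sglobal}

In this section, we attach a curve $Y_N$ over $\FF_p$ to each admissible $N$ and estimate its genus
and its number of points. We then choose $N$ so that the genus is close to a given number.

\subsection{The covers.} \label{Scovers}

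Let $\Omega_N$ be the set of free $A/N$-submodules of rank one in $V_N$.
An element of $\Omega_N$ is a choice of a line in $V_v$ for each prime $v|N$ of $A$. So $\Omega_N$ has
$$D(N)=\prod_{v|N}\frac{|v|^n-1}{|v|-1}$$
elements. Since $N \in \FF_p[T]$, the polynomial $\rho_N$ has coefficients in $\FF_p[u]$.
The absolute Galois group of $\FF_p(u)$ therefore acts on $V_N$.
This action commutes with $\rho_T$ and normalizes the scalars $\FF_\ell$.
Thus it permutes $\Omega_N$, although it may permute the primes $v$ as well.
Let $\phi_N:Y_N \to \PP_{\FF_p}$ be the corresponding cover of smooth projective curves.
It has degree $D(N)$ and is \'etale over $\Aa$.

The fibre of the kernel of $\rho_v$ at $u=0$ is $V_v(0)=\ker v(\tau^n) \subset k$.
Both $\tau$ and the elements of $\FF_Q$ act $A$-linearly on $V_v(0)$.

\begin{lemma} \label{Lirred}
If $N$ is admissible, then $Y_N$ is geometrically irreducible.
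\end{lemma}

\begin{proof}
Let $G \subset \prod_v \GL(V_v)$ be the image of $\pi_1(\Aa_k)$.
The affine line has no non-trivial tame covers, so $G$ is generated by the conjugates of the
wild inertia group $U=\prod U_v$.
Each conjugate of $U_v$ lies in the factor $\GL(V_v)$.
Thus $G=\prod G_v$, where $G_v$ is generated by the conjugates of $U_v$.
It suffices to show that $G_v$ is transitive on the lines of $V_v$.

Take $u=0$ as the base point. The kernel of $\rho_v$ is defined over $\FF_\ell$.
It also has the automorphisms $(u,x) \mapsto (\zeta^{1-\ell^j}u,\zeta x)$ for $\zeta \in \FF_Q^*$, which
preserve the fibre at $u=0$. Hence $\tau$ and $\FF_Q^*$ normalize $G_v$ in $\GL(V_v(0))$.
An $\FF_Q$-subspace of $V_v(0)$ is the set of roots of a unique monic separable polynomial in $\tau^n$.
If the subspace is stable under $\tau$, this polynomial is $v'(\tau^n)$ for some $v' \in A$, and $v'$ divides $v$.
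So $0$ and $V_v(0)$ are the only subspaces stable under both $\tau$ and $\FF_Q^*$.
Apply this to the fixed space of $G_v$ and to the span of the vectors $\gamma x-x$ for $\gamma \in G_v$.
Since $G_v \neq 1$, we see that $V_v$ has no non-zero trivial $G_v$-submodule or quotient.

Now suppose $V' \subset V_v$ is stable under $G_v$.
Since it is stable under $U_v$, either $V' \subset W_v$ or $W_v \subset V'$.
In the first case $U_v$, and thus $G_v$, acts trivially on $V'$, so $V'=0$.
In the second case $G_v$ acts trivially on $V_v/V'$, so $V'=V_v$.
Therefore $G_v$ is irreducible.

By a theorem of McLaughlin \cite{McL}, if $V$ is a vector space over a field other than $\FF_2$, then
an irreducible subgroup of $\SL(V)$ generated by root subgroups is $\SL(V)$ or a symplectic group on $V$.
(A root subgroup consists of the identity and all the transvections with a given center and axis.)
The group $U_v$ is generated by root subgroups and $|v| \geq 4$, so the theorem applies to $G_v$.
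In both cases $G_v$ is transitive on lines.
\end{proof}

For a group $H$ acting on $\Omega_N$, let $o(H)$ be the number of orbits.
Let $y(N)$ be the largest value of $|v|$ for a prime $v|N$.

\begin{lemma} \label{Lgenus}
If $N$ is admissible, then the genus $g$ of $Y_N$ satisfies
$$2g-2=(\sigma-1)D(N)-o(I)-\sigma\, o(U).$$
In particular, $\lambda g=D(N)(1+O(1/y(N)))$.
\end{lemma}

\begin{proof}
Write $D=D(N)$. The exponent of the discriminant of $\phi_N$ at $\infty$ is the Artin conductor of
the permutation representation on $\Omega_N$ \cite[VI]{Se}.
By Proposition \ref{Pinertia}, it equals $(D-o(I))+\sigma(D-o(U))$.
The Riemann--Hurwitz formula gives the first statement.

The group $U_v$ fixes each line in $W_v$, and its other orbits on lines correspond to the lines of
$V_v/W_v$. Hence
$$\frac{o(I)}{D} \leq \frac{o(U)}{D}=\prod_{v|N}\frac{|v|^j+|v|^h-2}{|v|^n-1} \leq \frac{2}{y(N)}.$$
The second statement follows since $D>y(N)$.
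\end{proof}

\begin{lemma} \label{Lpoints}
Suppose $N$ is admissible. All $D(N)$ geometric points of $\phi_N^{-1}(0)$ are defined over $\FF_Q$.
The number defined over a proper subfield of $\FF_Q$ is $O(D(N)/y(N))$.
\end{lemma}

\begin{proof}
A point of the fibre is a choice of a line in each $V_v(0)$.
The Galois action on the fibre is induced by $F(x)=x^p$.
Now $F^{fn}=\tau^n$ acts on $V_v(0)$ as the scalar $T$, so it fixes every line.

Let $i$ be a proper divisor of $fn$ and choose $v|N$ with $|v|=y(N)$.
If $F^i$ sends $v$ to another prime $v'$, then for a fixed point of $F^i$ the line in $V_v(0)$ determines
the line in $V_{v'}(0)$. So the proportion of fixed points is at most $1/y(N)$.
If $f$ divides $i$, then $F^i$ is $A$-linear. It is not a scalar on $V_v(0)$, since it does not commute with $\FF_Q$.
Its fixed lines lie in at most $n$ proper subspaces, so their proportion is at most $n/y(N)$.

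In the remaining case, $F^i$ preserves $v$ but acts non-trivially on $\FF_\ell$.
Then $f>1$, so $n=2$, and $F^i$ is semilinear for a non-trivial automorphism of $A/v$.
It then fixes at most $\sqrt{y(N)}+1$ lines, which gives only the bound $O(D(N)/\sqrt{y(N)})$.
We exclude this case by the following convention, which is in force from now on and is part of the
hypothesis of the lemma: {\it every irreducible factor of $N$ in $\FF_p[T]$ has degree divisible by $f$.}
Each such factor splits into $f$ primes of $A$, which $F$ permutes cyclically.
So $F^i$ preserves $v$ only when $f$ divides $i$.
\end{proof}

\subsection{Choice of the level.} \label{Slevels}

Suppose $\pi \in \FF_p[T]$ is irreducible of degree $fd$. It is the product of $f$ primes of $A$ with
$|v|=\ell^d$. Thus $\log D(\pi)=cd+\delta_d$, where $c=f(n-1)\log \ell$ and
$$\delta_d=f\log(1+\ell^{-d}+\cdots+\ell^{-(n-1)d}).$$
Note that
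\begin{equation} \label{Edelta}
f\ell^{-d}/2 \leq \delta_d \leq 2f\ell^{-d}.
\end{equation}
We will approximate $\log x$ modulo $c$ by a sum of the small terms $\delta_d$.
It matters here that $\pi$ splits completely in $A$. There are enough such $\pi$ for the sum of their
small terms to diverge, whereas for $f>1$ the corresponding sum over inert primes converges.

\begin{lemma} \label{Lsupply}
There exist $d_0 \geq 2$ and, for each $d \geq d_0$, a set ${\cal P}_d$ of monic irreducible polynomials of degree
$fd$ in $\FF_p[T]$ such that
$$|{\cal P}_d| \geq \frac{\ell^d}{2hfd} \geq 4\ell,$$
and such that every non-empty product of distinct elements of $\bigcup_d{\cal P}_d$ is admissible.
\end{lemma}

\begin{proof}
The group $\FF_{\ell^d}^*$ contains at least $(\ell^d-1)/h$ elements which are $h$th powers.
At most $2\ell^{d/2}$ elements lie in proper subfields.
So for large $d$, at least $\ell^d/2h$ of the $h$th powers have degree $fd$ over $\FF_p$.
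In each Galois orbit of these choose one element $\beta$, and choose $\alpha \in \FF_{\ell^d}$ with
$\alpha^h=\beta$. Let ${\cal P}_d$ be the set of minimal polynomials of the elements $\alpha$.
The $h$th powers of the roots of one such polynomial are the $fd$ conjugates of $\beta$.
These sets of conjugates are disjoint, and no root lies in $\FF_\ell$ since $d \geq 2$.
\end{proof}

\begin{proposition} \label{Plevel}
There exists $\kappa>0$ with the following property. For every sufficiently large real number $x$, there is
a product $N$ of distinct elements of $\bigcup_d{\cal P}_d$ such that
$$D(N)=x\big(1+O(\exp(-\kappa\sqrt{\log x}))\big) \quad \mbox{and} \quad y(N) \geq \exp(\kappa\sqrt{\log x}).$$
\end{proposition}

\begin{proof}
By (\ref{Edelta}) and Lemma \ref{Lsupply}, $|{\cal P}_d|\delta_d \geq 1/4hd$.
So we can fix $d_1$ with $\sum_{d_0 \leq d \leq d_1}|{\cal P}_d|\delta_d \geq c$.
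Write $\log x=ca+\theta$, where $a$ is an integer and $0 \leq \theta<c$.

Go through the elements of ${\cal P}_{d_0},{\cal P}_{d_0+1},\ldots$ in this order, starting with the remainder
$\theta$. If the current remainder is at least $\delta_d$, accept the current element of ${\cal P}_d$ and
subtract $\delta_d$. Otherwise reject it.
Since $\theta<c$, an element of ${\cal P}_d$ is rejected for some $d \leq d_1$.

Suppose an element of ${\cal P}_d$ is rejected. From then on, the remainder is less than $\delta_d$, and
$\delta_d \leq 4\ell\,\delta_{d+1}$ by (\ref{Edelta}).
So fewer than $4\ell$ elements of ${\cal P}_{d+1}$ are accepted, and at least one is rejected.
By induction, if we stop after ${\cal P}_m$ with $m \geq d_1$, then the remainder is less than $\delta_m$.
Also the sum $b$ of the indices $d$ of the accepted polynomials is at most $C_1m^2$, where $C_1 \geq 1$ does not
depend on $x$.

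Take $m=\lfloor\sqrt{a/2C_1}\rfloor$. For large $x$ we have $m \geq d_1$ and $a-b \geq a/2>m$.
Let $N$ be the product of the accepted polynomials and one element of ${\cal P}_{a-b}$. Then
$$|\log D(N)-\log x| \leq \delta_m+\delta_{a-b}=O(\ell^{-m}), \qquad y(N)=\ell^{a-b} \geq \ell^m.$$
The result follows because $m$ is at least a positive constant times $\sqrt{\log x}$.
\end{proof}

\subsection{The main results.}

\begin{theorem} \label{Tmain}
Let $p$ be a prime and let $e \geq 2$. There exists $\kappa>0$ such that, for every sufficiently large real
number $x$, there is a smooth projective geometrically irreducible curve $Y$ over $\FF_p$ with the following
properties. Write $\eta=\exp(-\kappa\sqrt{\log x})$.
\begin{enumerate}
\item The genus of $Y$ is $x(1+O(\eta))$.
\item At least $\lambda(p^e)\,g_Y(1-O(\eta))$ geometric points of $Y$ have degree exactly $e$ over $\FF_p$.
\end{enumerate}
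\end{theorem}

\begin{proof}
Apply Proposition \ref{Plevel} to $\lambda x$ and let $Y=Y_N$.
By Lemma \ref{Lsupply}, $N$ is admissible and the degrees of its irreducible factors in $\FF_p[T]$ are divisible by $f$.
The curve $Y$ is geometrically irreducible by Lemma \ref{Lirred}.
Property 1 follows from Lemma \ref{Lgenus}, and property 2 then follows from Lemma \ref{Lpoints}.
\end{proof}

\begin{corollary} \label{Cdense}
If $q^r$ is not prime, then $A'_r(q) \geq \lambda(q^r)/r$.
If $q^r$ is a square, then $A'_r(q)=(q^{r/2}-1)/r$.
In particular, (\ref{Econj}) is true for all $p$ and $t$.
\end{corollary}

\begin{proof}
Write $q^r=p^e$. Apply Theorem \ref{Tmain} to all large integers $x$, keep one curve for each genus which
occurs, and extend scalars to $\FF_q$. By property 1, these curves form a dense family when ordered by genus.
A point of degree $e$ over $\FF_p$ has degree $r$ over $\FF_q$.
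So $\liminf B_r/g \geq \lambda(q^r)/r$ by property 2.
If $q^r$ is a square, then $\lambda(q^r)=q^{r/2}-1$, and the opposite inequality is the
Drinfeld--Vl\u{a}du\c{t} bound.
\end{proof}

The application to multiplication uses the interpolation method of D.~V. and G.~V. Chudnovsky \cite{CC}, in the
asymmetric form due to Randriambololona \cite{Ran}. We include a proof of the version that we need.

\begin{lemma} \label{Linterp}
Suppose $Y$ is a curve of genus $g \geq 7$ over $\FF_q$ with a place $R$ of degree $m$ and
distinct places $P_1,\ldots,P_s$ of degree $r$.
If $rs \geq 2m+g+17$, then $\mu_q(m) \leq s\mu_q(r)$.
If $rs \geq 2m+2g+11$, then $\mu^{\sym}_q(m) \leq s\mu^{\sym}_q(r)$.
\end{lemma}

\begin{proof}
Let $h_Y$ be the class number of $Y$ and let $a_i$ be the number of effective divisors of degree $i$.
The functional equation and the Riemann hypothesis for $Y$ imply that
$$2\sum_{i=0}^{g-2}q^{(g-1-i)/2}a_i+a_{g-1} \leq \frac{h_Y}{(\sqrt{q}-1)^2};$$
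see \cite{NX}. Since $q^3(\sqrt{q}-1)^2>1$, it follows that $a_i<h_Y/2$ for $i \leq g-7$.
In other words, in each degree at most $g-7$, fewer than half of the line bundles on $Y$ have a non-zero section.
By Serre duality, fewer than half of the line bundles of degree $g+5$ have $H^1 \neq 0$.

Let $\Delta=P_1+\cdots+P_s$. Choose a line bundle ${\cal L}_1$ of degree $m+g+5$ with $H^1({\cal L}_1(-R))=0$.
We claim there is a line bundle ${\cal L}_2$ of the same degree with
$$H^1({\cal L}_2(-R))=0, \qquad H^0({\cal L}_1 \otimes {\cal L}_2(-\Delta))=0.$$
If $rs \geq 2m+g+17$, then ${\cal L}_1 \otimes {\cal L}_2(-\Delta)$ has degree at most $g-7$.
So each of the two conditions excludes fewer than half of the choices for ${\cal L}_2$.
If $rs \geq 2m+2g+11$, then this degree is negative and we take ${\cal L}_2={\cal L}_1$.

Trivialize the bundles at $R$ and at each $P_i$.
The evaluation maps $H^0({\cal L}_i) \to \FF_{q^m}$ at $R$ are surjective, so they have linear sections.
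To multiply two elements of $\FF_{q^m}$, lift them by these sections and multiply the values of the lifts at each $P_i$.
These $s$ products in $\FF_{q^r}$ determine the product of the lifts linearly, because evaluation on $\Delta$ is
injective on $H^0({\cal L}_1 \otimes {\cal L}_2)$. Its value at $R$ is the required product.
When ${\cal L}_2={\cal L}_1$, the same linear maps can be used for both factors.
\end{proof}

\begin{corollary} \label{Cmult}
Suppose $q^r$ is not prime and let $\lambda=\lambda(q^r)$. Then
$$M_q \leq \frac{2\mu_q(r)}{r}\cdot\frac{\lambda}{\lambda-1} \ \mbox{ if } \lambda>1,
\qquad
M^{\sym}_q \leq \frac{2\mu^{\sym}_q(r)}{r}\cdot\frac{\lambda}{\lambda-2} \ \mbox{ if } \lambda>2.$$
\end{corollary}

\begin{proof}
Let $\nu=1$ in the first case and $\nu=2$ in the second. Fix $\varepsilon>0$.
For large $m$, apply Theorem \ref{Tmain} with $x=2m(1+\varepsilon)/(\lambda-\nu)$ and extend scalars to $\FF_q$.
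The curve $Y$ has genus $g \sim x$, and
$$rB_r(Y)-\nu g \geq (\lambda-\nu-o(1))x=(2+2\varepsilon-o(1))m.$$
So $Y$ has at least $s=\lceil(2m+\nu g+17)/r\rceil$ places of degree $r$.
It has a place of degree $m$ by the Weil bound, since $g$ is at most a constant times $m$.
Now apply Lemma \ref{Linterp} and note that
$$\frac{s}{m} \to \frac{2}{r}\left(1+\frac{\nu(1+\varepsilon)}{\lambda-\nu}\right).$$
The result follows as $\varepsilon \to 0$.
\end{proof}

\begin{remark}
Theorem \ref{Tmain} prescribes the genus only asymptotically.
It does not decide whether the Drinfeld--Vl\u{a}du\c{t} bound is attained in every large genus; see
\cite{EHKPWZ} for lower bounds which hold in every genus.
When $q^r$ is not a square, we do not claim that the bound in Corollary \ref{Cdense} is sharp.
\end{remark}

\section{Example: rank two and small fields.} \label{Sexample}

In this section, we compute the genus of $Y_N$ exactly when $Q$ is a square.
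We then list some cases of Corollary \ref{Cmult}.

\begin{proposition} \label{Prank2}
Suppose $j=h=1$ and $N$ is admissible with $\omega$ prime factors in $A$. Then $Y_N$ has genus
$$g=1+\frac{D(N)-2^\omega\ell}{\ell-1}, \qquad \mbox{where } D(N)=\prod_{v|N}(|v|+1).$$
\end{proposition}

\begin{proof}
Here $\sigma=(\ell+1)/(\ell-1)$.
The group $U_v$ has two orbits on the lines of $V_v$, namely $\{W_v\}$ and its complement.
The inertia group $I$ normalizes $U$, so it preserves each $W_v$.
Thus $o(I)=o(U)=2^\omega$, and the formula follows from Lemma \ref{Lgenus}.
\end{proof}

\begin{example}
Let $p=2$, $\ell=8$ and $N=T^6+T+1$.
Over $\FF_8$, the polynomial $N$ is a product of three irreducible quadratics.
So $D(N)=65^3=274625$, and $Y_N$ is a curve over $\FF_2$ of genus $39224$.
In the fibre over $u=0$, at most $65$ points are fixed by $F^2$, since $F^2$ permutes the three primes cyclically.
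At most $2^3$ points are fixed by $F^3$, which is linear and not scalar at each prime.
Hence $B_6(Y_N) \geq 45759$. The ratio $45759/39224=1.1666\ldots$ is already close to the limit $7/6$.
\end{example}

\begin{example}
Interpolation on the projective line gives $\mu_q^{\sym}(r) \leq 2r-1$ when $q \geq 2r-2$.
Applying this in two steps gives $\mu_2^{\sym}(6) \leq 3 \cdot 5$ and $\mu_3^{\sym}(4) \leq 3 \cdot 3$.
Corollary \ref{Cmult} then yields the following bounds. The last three columns use the odd case of
Theorem \ref{Tmain}.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cccccc}
q & 2 & 3 & 4 & 27 & 32 & 125\\ \hline
r & 6 & 4 & 3 & 1 & 1 & 1\\
\lambda(q^r) & 7 & 8 & 7 & 16/5 & 21/5 & 48/7\\
M_q \leq & 35/6 & 36/7 & 35/9 & 32/11 & 21/8 & 96/41
\end{array}
\]
Similarly, $M_2^{\sym} \leq 7$.
\end{example}

\end{document}
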